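# The light-particle limit for the Vlasov–Fokker–Planck–Navier–Stokes system in rough flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove error bounds for the light-particle limit of the Vlasov–Fokker–Planck–Navier–Stokes system that assume no smoothness of the flow. In every dimension, and uniformly in the viscosity, the particle density differs from the passive scalar carried by the fluid velocity $v$ by at most $C\varepsilon^2(1+\|v\|_{L^6_{t,x}}^3)$ in a strong norm. A truncated form of this bound holds for all $v\in L^2_{t,x}$. The cubic dependence is sharp: there are solutions with velocities of size $\varepsilon^{-2/3}$ for which the particles acquire an additional drift and the advection–diffusion limit fails. We also show that every weak entropy solution in two or three dimensions satisfies the optimal $O(\varepsilon)$ estimate for the distribution function, uniformly in time, for ill-prepared data and across possible singularities.

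## 1. Introduction

This paper asks what must be known about an incompressible flow in order to replace a cloud of small Brownian particles by a passive scalar. We work on the torus $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ with normalized measure. The particle distribution $f(t,x,\xi)$ and the fluid velocity $v(t,x)$ satisfy

$$
\begin{aligned}
&\partial_tf+\frac1\varepsilon\xi\cdot\nabla_xf=\frac1{\varepsilon^2}\nabla_\xi\cdot\big(\nabla_\xi f+(\xi-\varepsilon v)f\big),\\
&\partial_tv+v\cdot\nabla v+\nabla p-\nu\Delta v=mF,\qquad \nabla\cdot v=0,\qquad F=\frac1\varepsilon\int_{\mathbb R^d}(\xi-\varepsilon v)f\,d\xi .
\end{aligned}\tag{1.1}
$$

Here $\varepsilon\in(0,1]$ is the scaling parameter, $\nu\in[0,1]$ is the viscosity, and $m\in(0,1]$ measures the amount of particles. The light-particle scaling of Goudon, Jabin and Vasseur [GJV] is the case $\nu=m=1$. For positive viscosity, global weak solutions are constructed in [CKL] on the whole space and in [DH] on $\mathbb T^d$.

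The limit $\varepsilon\to0$ was first justified in [GJV], by compactness and in two dimensions. Choi and Jung [CJ] made it quantitative. They obtain the rate $\varepsilon$ for $(f,v)$, and the rate $\varepsilon^2$ for the density and the fluid velocity in negative Sobolev spaces. Their proof relies on the two-dimensional Trudinger–Moser inequality. It needs well-prepared data and a limit solution for which $v$ and $\nabla\log\rho$ are Lipschitz. For strong solutions, rates were proved by Fang, Qi and Wen [FQW] near equilibrium, and by Li and Wen [LW] for large smooth data in the plane. For the kinetic equation without a fluid, see [DLPSS, CT] for quantitative overdamped limits and [Mk] for a qualitative result with rough coefficients.

These quantitative results for (1.1) are stability estimates around a smooth solution, with constants that depend on its derivatives. They give no information on Leray solutions in three dimensions, or on flows that become rough as the viscosity decreases. We remove this dependence, and we find the size of the velocity at which the limit ceases to hold.

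### 1.1. Formal asymptotics

Let $M(\xi)=(2\pi)^{-d/2}e^{-|\xi|^2/2}$. Formally $f\approx\rho M$, the drag $F\approx-\nabla\rho$ is absorbed by the pressure, and

$$
\partial_t\rho+\nabla\cdot(\rho v)=\Delta\rho,\qquad \rho(0)=\rho_0. \tag{1.2}
$$

The following heuristic explains the form of our error bound. Inertia adds $-\varepsilon^2(\partial_tv+v\cdot\nabla v)\approx\varepsilon^2\nabla p$ to the particle velocity [Mx]. On small scales diffusion balances this drift, and the density becomes $\rho(1+\varepsilon^2p)$. Advection of this modulation produces the flux $\varepsilon^2\rho\,pv$, which is cubic in $v$ and contains no derivatives. It is of order one when $|v|\sim\varepsilon^{-2/3}$, far below the thermal speed $\varepsilon^{-1}$.

### 1.2. Main results

Set $Q_T=(0,T)\times\mathbb T^d$, $d\mu=M\,dx\,d\xi$ and $\rho_f=\int f\,d\xi$. Let $\mathbb P$ be the Leray projection, and put

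$$
\Pi g=\int gM\,d\xi,\qquad \partial^*H=\xi\cdot H-\nabla_\xi\cdot H,\qquad N=\partial^*\nabla_\xi,
$$

$$
\mathcal Jf=\varepsilon^{-1}\big(\nabla_\xi f+(\xi-\varepsilon v)f\big),\qquad
\mathcal Kf=\partial_tf+\varepsilon^{-1}\xi\cdot\nabla_xf-\varepsilon^{-1}\nabla_\xi\cdot\mathcal Jf .
$$

We denote by $\rho[v]$ the solution of (1.2), see Lemma 2.1. Suprema in time are essential suprema.

**Definition 1.1.** Let $v\in L^2(Q_T)$ be divergence free. A *kinetic solution* is a function $0\le f\in L^\infty(0,T;L^1((1+|\xi|^2)dxd\xi))$ of unit mass, with $vf\in L^1$, which solves $\mathcal Kf=0$, $f(0)=f_0$ in distributions and satisfies

$$
\mathcal D(T):=\int_0^T\!\!\iint\frac{|\mathcal Jf|^2}{f}\,dxd\xi dt<\infty .
$$

The pair $(f,v)$ is a *weak entropy solution* of (1.1) if, in addition, the fluid equation holds in distributions with datum $v_0$, and for a.e. $t$

$$
m\iint f\log\frac fM+\frac12\|v\|_{L^2}^2+m\mathcal D(t)+\nu\int_0^t\|\nabla v\|_{L^2}^2\le E:=m\iint f_0\log\frac{f_0}M+\frac12\|v_0\|^2_{L^2}. \tag{1.3}
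$$

The first theorem does not use the fluid equation, so it holds for all $\nu$ and $m$. Define

$$
\mathcal N_\varepsilon(v):=\big\|\,|v|\min\{1,\varepsilon^2|v|^2\}\big\|_{L^2(Q_T)} .
$$

**Theorem 1.1.** *Let $d\ge2$, $T>0$ and $\rho_0\in W^{2,\infty}(\mathbb T^d)$. There is $C=C(d,T,\|\rho_0\|_{W^{2,\infty}})$ such that, for every $\varepsilon\in(0,1]$, every divergence-free $v\in L^2(Q_T)$ and every kinetic solution $f$,*

$$
\|\rho_f-\rho[v]\|_{L^3(0,T;L^1)}\le C\big(\|f_0-\rho_0M\|_{L^1}+\varepsilon^2+\mathcal N_\varepsilon(v)\big). \tag{1.4}
$$

*The same bound, with $C\varepsilon+C(\varepsilon\mathcal N_\varepsilon(v))^{1/3}$ added, holds for $\|f-\rho[v]M\|_{L^3(0,T;L^1)}$.*

For $2\le r\le6$ we have $\mathcal N_\varepsilon(v)\le\varepsilon^{r/2-1}\|v\|_{L^r(Q_T)}^{r/2}$. A bound in $L^6$ therefore gives second-order convergence, and the error still vanishes when $\|v\|_{L^6}=o(\varepsilon^{-2/3})$.

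The next result shows that this threshold is exact. It uses the following stationary solution of the Euler equations, which has zero mean and pressure $\sin y_1\sin y_2$:

$$
b(y)=\Big(\cos y_2,\ \cos y_1,\ \tfrac12-\tfrac12(\sin y_2-\sin y_1)^2\Big).
$$

**Theorem 1.2.** *Let $d=3$. There is a number $\gamma>0$ with the following property. Fix $\lambda,T>0$ and a smooth probability density $\rho_0$. For small $\varepsilon$ with $1/\varepsilon\in\mathbb N$, take*

$$
f_0=\rho_0M,\qquad v_0=u^\varepsilon:=\lambda\varepsilon^{-2/3}b(x/\varepsilon).
$$

*If $\nu$ and $m$ are small enough, depending on $\varepsilon$, then every weak entropy solution satisfies $\|v-u^\varepsilon\|_{L^2(Q_T)}\le\varepsilon$ and*

$$
\sup_{t\le T}\big\|f-M\,(e^{t\Delta}\rho_0)(x-\gamma\lambda^3te_3)\big\|_{L^1}+\sup_{t\le T}\big\|\rho[v]-e^{t\Delta}\rho_0\big\|_{L^1}\le C\varepsilon^{1/3},
$$

*with $C$ independent of $\varepsilon$.*

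Thus the particles drift while the passive scalar does not. For $\rho_0=1+\frac12\cos x_3$ and $\lambda\le1$, both sides of (1.4) are comparable to $\lambda^3$ as $\varepsilon\to0$.

The third theorem uses the fluid equation. It requires nothing of the solution beyond Definition 1.1.

**Theorem 1.3.** *Let $d\in\{2,3\}$ and $\nu>0$. Let $(f,v)$ be a weak entropy solution, let $g_0=g_0(x,\xi)$ be a function, and assume*

$$
E+\|g_0\|_{L^\infty}+\|\nabla_xg_0\|_{L^2(\mu)}\le K .
$$

*Set $\rho_0=\Pi g_0$. Then*

$$
\sup_{t\le T}\big\|f-\rho[v]M-Me^{-tN/\varepsilon^2}(g_0-\rho_0)\big\|_{L^1}
\le2\|f_0-Mg_0\|_{L^1}+C\varepsilon\min\Big\{\sqrt{\tfrac{1+T}{\nu}},\ \tfrac1\nu\Big\}, \tag{1.5}
$$

*where $C$ depends only on $K$. If $f_0=Mg_0$, then also*

$$
m\Big|\int_{Q_T}F\cdot\phi\Big|\le C_{K,T}\big(\varepsilon/\sqrt\nu\big)^{1/2}\|\phi\|_{C^1}\quad\text{for all divergence-free }\phi\in C_c^1(Q_T). \tag{1.6}
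$$

The last term inside the norm in (1.5) is an initial layer. It has zero density and size $O(e^{-t/\varepsilon^2})$. For fixed viscosity the rate is $\varepsilon$, uniformly in time. On bounded time intervals the error vanishes whenever $\nu\gg\varepsilon^2$. By (1.6), $v$ solves the unforced Navier–Stokes equations up to a small residual.

**Corollary 1.1.** *Let $d\ge2$, and let $(f^\varepsilon,v^\varepsilon)$ be weak entropy solutions with $E$ bounded and viscosities $\nu_\varepsilon\to\nu\ge0$. Assume $f_0^\varepsilon\to\rho_0M$ in $L^1$, where $\rho_0\in W^{2,\infty}$. If $v^\varepsilon\to v$ in $L^2(Q_T)$, which holds along a subsequence when $\nu>0$, then $f^\varepsilon\to\rho[v]M$ in $L^3(0,T;L^1)$. The limit $v$ is a distributional solution of the Navier–Stokes equations, or of the Euler equations if $\nu=0$.*

**Remark 1.1.** The powers of $\varepsilon$ in (1.4) and (1.5) cannot be improved, even for $v=0$ and $f_0=\rho_0M$. Indeed, (2.5) below gives $f=M\,(e^{\varepsilon^2\beta\Delta}\rho_0)(x-\varepsilon\theta\xi)$ and $\rho_f=e^{(t-\varepsilon^2\theta)\Delta}\rho_0$, with $\theta,\beta$ evaluated at $t/\varepsilon^2$.

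**Remark 1.2.** We compare the particles with the scalar carried by their own flow, because no stability estimate for the fluid is available in this generality. We claim no rate for $v^\varepsilon-v$. Any such rate in $L^2(Q_T)$ transfers to the density by (2.1). We also leave open whether the energy bound alone suffices when $\nu\lesssim\varepsilon^2$.

### 1.3. Organization of the paper

Section 2 contains estimates for (1.2) and an $L^r$ comparison between the free Fokker–Planck flow and the heat flow. In Section 3 we prove an $L^1$ stability inequality, which takes the place of relative entropy and involves no Grönwall argument. Each theorem then follows from a suitable approximate solution. These are constructed in Sections 4, 5 and 6.

## 2. Preliminaries

### 2.1. The limit equation

**Lemma 2.1.** *Let $v\in L^2(Q_T)$ be divergence free and let $\rho_0\in L^\infty$. Then (1.2) has a unique solution $\rho=\rho[v]$ in $L^\infty(Q_T)\cap L^2(0,T;H^1)$. It satisfies $\inf\rho_0\le\rho\le\sup\rho_0$ and $\|\nabla\rho\|_{L^2(Q_T)}\le\|\rho_0\|_{L^2}$. Moreover,*

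$$
\sup_t\|\rho[v]-\rho[v']\|_{L^2}\le\|\rho_0\|_{L^\infty}\|v-v'\|_{L^2(Q_T)}, \tag{2.1}
$$

$$
\sup_t\|\nabla\rho\|_{L^2}+\|\nabla^2\rho\|_{L^2(Q_T)}\le C_d\big(\|\nabla\rho_0\|_{L^2}+\|\rho_0\|_{L^\infty}\|\nabla v\|_{L^2(Q_T)}\big). \tag{2.2}
$$

*Proof.* Existence and the first two bounds follow by mollifying $v$ and $\rho_0$. In the stated class, $\partial_t\rho\in L^2(0,T;H^{-1})$, and $\int hv\cdot\nabla h=0$ for every $h\in L^\infty\cap H^1$. So $h=\rho[v]-\rho[v']$ satisfies

$$
\tfrac12\tfrac d{dt}\|h\|_{L^2}^2+\|\nabla h\|_{L^2}^2=\int\rho[v'](v-v')\cdot\nabla h .
$$

This gives uniqueness and (2.1). For smooth solutions,

$$
\tfrac12\tfrac d{dt}\|\nabla\rho\|_{L^2}^2+\|\nabla^2\rho\|_{L^2}^2\le\|\nabla v\|_{L^2}\|\nabla\rho\|_{L^4}^2\le C\|\nabla v\|_{L^2}\|\rho\|_{L^\infty}\|\nabla^2\rho\|_{L^2},
$$

and (2.2) follows by approximation. ∎

Let $\mathcal Hh(t)=\int_0^te^{(t-\tau)\Delta}h(\tau)\,d\tau$. We use the classical maximal regularity of the heat equation: $\nabla^2\mathcal H$ is bounded on $L^r((0,\infty)\times\mathbb T^d)$ for $1<r<\infty$. By scaling, its norm is the same on a torus of any side length.

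### 2.2. The free Fokker–Planck flow

Let $A=N+\xi\cdot\nabla_x$, and set

$$
\theta=1-e^{-t},\qquad \beta=t-\theta-\tfrac12\theta^2,\qquad c=\tanh\tfrac t2,\qquad s=t-2c .
$$

Let $\Xi$ be the Ornstein–Uhlenbeck process with generator $-N$, and let $X_t=\int_0^t\Xi_\tau\,d\tau$. Then $e^{-tA}h=\mathbb E[h(x-X_t,\Xi_t)\mid\Xi_0=\xi]$. For the stationary process, each coordinate satisfies

$$
\operatorname{Var}X_t=2(t-\theta),\qquad \operatorname{Cov}(X_t,\Xi_0)=\operatorname{Cov}(X_t,\Xi_t)=\theta,\qquad \operatorname{Cov}(\Xi_0,\Xi_t)=e^{-t}.
$$

Given both endpoints, $X_t$ is therefore Gaussian with mean $c(\Xi_0+\Xi_t)$ and covariance $2s\,\mathbb I$. With $\mathsf T_ch(x,\xi)=h(x-c\xi,\xi)$, this gives an exact splitting of the kind studied in [Be]:

$$
e^{-tA}=\mathsf T_c\,e^{s\Delta_x}e^{-tN}\,\mathsf T_c, \tag{2.3}
$$

$$
e^{-tA}\partial^*H=\mathsf T_c\,e^{s\Delta_x}e^{-tN}\big(\partial^*\mathsf T_cH-c\,\nabla_x\cdot\mathsf T_cH\big). \tag{2.4}
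$$

Conditioning on one endpoint only gives

$$
e^{-tA}e^{ik\cdot x}=e^{ik\cdot(x-\theta\xi)-\beta|k|^2},\qquad
\Pi e^{-tA}\big(e^{ik\cdot x}h(\xi)\big)=e^{ik\cdot x-\beta|k|^2}\,\Pi\big(he^{-i\theta k\cdot\xi}\big). \tag{2.5}
$$

The operator $\mathsf T_c$ is an isometry of $L^r(\mu)$, and $c/\sqrt s\le Ct^{-1/2}$. For $1<r<\infty$, Mehler's formula gives the standard bounds

$$
\|\nabla_\xi e^{-tN}\|+\|e^{-tN}\partial^*\|\le C(e^{2t}-1)^{-1/2},\qquad \|e^{-tN}-\Pi\|\le Ce^{-t} \tag{2.6}
$$

in the operator norm of $L^r(\mu)$.

Put $\mathcal L=\partial_t+\varepsilon^{-1}\xi\cdot\nabla_x+\varepsilon^{-2}N$. Since $M\partial^*H=-\nabla_\xi\cdot(MH)$, we have

$$
\mathcal K(Mg)=M\big(\mathcal Lg-\varepsilon^{-1}\partial^*(vg)\big). \tag{2.7}
$$

Let $\mathcal GH$ denote the solution of $\mathcal Lg=\varepsilon^{-1}\partial^*H$ with $g(0)=0$. In the next lemma and in Section 4, $\|\cdot\|_r$ is the norm of $L^r(dt\,d\mu)$ over $(0,T)$.

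**Lemma 2.2.** *Define the linear operator $\mathcal B$ by*

$$
\mathcal GH=-\mathcal H\,\nabla\cdot\Pi H+\varepsilon\,\mathcal BH .
$$

*For $1<r<\infty$ we have $\|\mathcal BH\|_r\le C\|H\|_r$. If $H$ is independent of $\xi$, then also $\|\Pi\mathcal BH\|_r\le C\varepsilon\|\nabla\cdot H\|_r$. The constant depends only on $d$ and $r$.*

*Proof.* Rescaling $(t,x)$ by $(\varepsilon^2,\varepsilon)$ reduces the claim to $\varepsilon=1$ on a torus of arbitrary size. Below, $O(\cdot)$ refers to the operator norm on $L^r(\mu)$. We use $\nabla^ke^{t\Delta}=O(t^{-k/2})$, which is uniform in the size of the torus.

We claim that

$$
e^{-tA}\partial^*H=-e^{t\Delta}\nabla\cdot\Pi H+e^{(t+1)\Delta}\partial_i\partial_j\big(\xi_j\Pi H_i+\Pi(\xi_jH_i)\big)+O\big(\min\{t^{-1/2},t^{-3/2}\}\big)H. \tag{2.8}
$$

For $t\le3$, every term is $O(t^{-1/2})$ by (2.4) and (2.6). For $t\ge3$ we have $s\ge t/3$, and the left side equals $-c\,\mathsf T_ce^{s\Delta}\nabla\cdot\Pi\mathsf T_cH$ up to $O(e^{-t})$. Expand both factors $\mathsf T_c$ by

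$$
\mathsf T_c=1-c\,\xi\cdot\nabla_x+\int_0^c(c-c')(\xi\cdot\nabla_x)^2\,\mathsf T_{c'}\,dc' .
$$

All powers of $\xi$ stand next to $\Pi$, and $h\mapsto\xi^\alpha\Pi(\xi^{\alpha'}h)$ is bounded on $L^r(\mu)$. Terms with three or more derivatives in $x$ are $O(t^{-3/2})$. What remains is

$$
-c\,e^{s\Delta}\nabla\cdot\Pi H+c^2e^{s\Delta}\partial_i\partial_j\big(\xi_j\Pi H_i+\Pi(\xi_jH_i)\big).
$$

Since $c=1+O(e^{-t})$ and $|s-t|\le2$, this proves (2.8).

Now convolve (2.8) in time. The second term is bounded by maximal regularity, and the remainder has an integrable norm. This gives the first estimate.

If $H=H(x)$, then (2.5) gives

$$
\Pi e^{-tA}\partial^*H=-\theta\,e^{(t-\theta)\Delta}\nabla\cdot H. \tag{2.9}
$$

Since $e^{t\Delta}-\theta e^{(t-\theta)\Delta}=\Delta e^{(t+1)\Delta}+O((1+t)^{-2})$, the second estimate follows in the same way. ∎

## 3. An $L^1$ stability inequality

The following estimate is in the spirit of the Girsanov–Pinsker bound for diffusions with different drifts, see [BRS]. It is derived from Kato's inequality, which allows signed approximate solutions and sources that are only integrable. Norms in this section are taken with respect to Lebesgue measure.

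**Proposition 3.1.** *Let $f$ be a kinetic solution. Let $G,P\in C([0,T];L^1)$, with $P>0$, satisfy*

$$
\mathcal KG=\varepsilon^{-1}\nabla_\xi\cdot R+S,\qquad \mathcal KP=\varepsilon^{-1}\nabla_\xi\cdot R_P+S_P,
$$

*where $S,S_P\in L^1$ and $R/\sqrt P,\ R_P/\sqrt P\in L^2$. Assume that $(|\nabla_\xi h|^2+|\mathcal Jh|^2)/(P+M)$ is integrable for $h=G$ and $h=P$. Then*

$$
\sup_{t\le T}\|f-G\|_{L^1}\le\|f_0-G(0)\|_{L^1}+\|S\|_{L^1}+\Lambda^{1/2}\,\|R/\sqrt P\|_{L^2},
$$

*where $\Lambda=\|P(0)\|_{L^1}+\|S_P\|_{L^1}+\frac14\|R_P/\sqrt P\|_{L^2}^2$.*

*Proof.* For a.e. $(t,x)$,

$$
\varepsilon^2\int\frac{|\mathcal Jf|^2}f\,d\xi=\int\frac{|\nabla_\xi f|^2}f\,d\xi+\int|\xi-\varepsilon v|^2f\,d\xi-2d\rho_f ,
$$

so $|\nabla_\xi f|^2/f$ is integrable. For $\alpha,\sigma>0$ set

$$
W=(f-G,\ \alpha P,\ \sigma f,\ \sigma M),\qquad \mathbf R=(-R,\ \alpha R_P,\ 0,\ \sigma vM),\qquad \mathbf S=(-S,\ \alpha S_P,\ 0,\ 0).
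$$

Since $\mathcal JM=-vM$, we have

$$
(\partial_t+\varepsilon^{-1}\xi\cdot\nabla_x)W=\varepsilon^{-1}\nabla_\xi\cdot\mathbf J+\mathbf S,\qquad \mathbf J=\mathcal JW+\mathbf R .
$$

Let $\omega=f+P+M$. Then $|W|\ge c_{\alpha,\sigma}\omega$, and $q:=(|\nabla_\xi W|^2+|\mathbf J|^2)/\omega$ is integrable. In particular $\mathbf J\in L^1$. The Hessian $\mathsf h(W)$ of the Euclidean norm satisfies $0\le\mathsf h(W)\le|W|^{-1}$ and $\mathsf h(W)W=0$. We claim that, for a.e. $t$,

$$
\|W(t)\|_{L^1}\le\|W(0)\|_{L^1}-\int_0^t\!\!\iint\mathsf h_{ij}(W)\,\varepsilon^{-1}\nabla_\xi W_j\cdot\mathbf J_i+\|\mathbf S\|_{L^1}. \tag{3.1}
$$

To justify this, convolve with a nonnegative mollifier at scale $1/n$ in $x$ and $1/n^2$ in $\xi$, and mark the result by a subscript $n$. The commutator with $\xi\cdot\nabla_x$ has $L^1$ norm $O(1/n)$. The chain rule gives (3.1) for $W_n,\mathbf J_n,\mathbf S_n$, up to this error.

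The last three components of $W$ are nonnegative, so $|W_n|\ge c_{\alpha,\sigma}\omega_n$. By Jensen's inequality, the integrand in (3.1) is then bounded by a constant times $q_n$, which converges in $L^1$. Generalized dominated convergence along a subsequence proves (3.1).

The term $\varepsilon^{-1}(\xi-\varepsilon v)W$ in $\mathbf J$ does not contribute to (3.1), because $\mathsf h(W)W=0$. With $Y=\varepsilon^{-1}\nabla_\xi W$, the remaining contribution is

$$
-\mathsf h_{ij}\,Y_j\cdot(Y_i+\mathbf R_i)\le\frac{|\mathbf R|^2}{4|W|}\le\frac{|R|^2}{4\alpha P}+\frac{\alpha|R_P|^2}{4P}+\frac\sigma4|v|^2M .
$$

Letting $\sigma\to0$, we obtain

$$
\|(f-G)(t)\|_{L^1}\le\|f_0-G(0)\|_{L^1}+\|S\|_{L^1}+\alpha\Lambda+\frac1{4\alpha}\|R/\sqrt P\|_{L^2}^2 .
$$

It remains to optimize in $\alpha$. ∎

## 4. Proof of Theorem 1.1

Write $v=v_1+v_2$, where $v_1=\mathbb P(v1_{\varepsilon|v|>1})$ and $v_2=\mathbb P(v1_{\varepsilon|v|\le1})$. Put $V=1+\|v_2\|_6$. Since $\mathbb P$ is bounded on $L^2$ and $L^6$,

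$$
\eta:=\|v_1\|_2+\varepsilon^2V^3\le C\big(\varepsilon^2+\mathcal N_\varepsilon(v)\big).
$$

We may assume $\eta\le1$, since the quantities to be estimated are bounded by $C$.

### 4.1. An expansion with cubic remainder

Let $\tilde\rho=\rho[v_2]$ and $H=\tilde\rho v_2-\nabla\rho_0$, so that $\tilde\rho=\rho_0-\mathcal H\nabla\cdot H$. By maximal regularity,

$$
\|H\|_6+\|\nabla\tilde\rho\|_6\le CV .
$$

Incompressibility gives $\nabla\cdot H=v_2\cdot\nabla\tilde\rho-\Delta\rho_0$, and hence $\|\nabla\cdot H\|_3\le CV^2$. Define

$$
q_1=\varepsilon\mathcal BH,\qquad q_2=\mathcal G\big(v_2(q_1-\Pi q_1)\big),\qquad g=\tilde\rho+q_1+q_2,\qquad n=\Pi q_1+q_2 .
$$

The argument of $\mathcal G$ in $q_2$ is annihilated by $\Pi$, so $\mathcal G$ acts on it as $\varepsilon\mathcal B$. Lemma 2.2 yields

$$
\|q_1\|_6\le C\varepsilon V,\qquad \|\Pi q_1\|_3+\|q_2\|_3\le C\varepsilon^2V^2,\qquad \|v_2n\|_2\le C\eta. \tag{4.1}
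$$

We have $\tilde\rho+q_1=\rho_0+\mathcal GH$ and $\mathcal L\rho_0=\varepsilon^{-1}\partial^*\nabla\rho_0$. Therefore

$$
\mathcal Lg=\varepsilon^{-1}\partial^*Z,\qquad Z=v_2(g-n),\qquad g(0)=\rho_0. \tag{4.2}
$$

### 4.2. Truncation

Let $I=[\min\rho_0-\frac14,\max\rho_0+\frac14]$. Choose a smooth function $\chi$ with $\chi(z)=z$ on $I$ and with $\chi'$ compactly supported. On the set $B=\{g\notin I\}$ we have $|q_1+q_2|>\frac14$. Consequently

$$
1_B+|g-\chi(g)|\le C(q_1^2+|q_2|),
$$

and (4.1) gives

$$
\|g-\chi(g)\|_3\le C\varepsilon^2V^2,\qquad \|v_21_B\|_2\le C\eta. \tag{4.3}
$$

Since $\|Z\|_2<\infty$, the energy estimate for (4.2) shows that $g\in C([0,T];L^2(\mu))$ and that $Y=\varepsilon^{-1}\nabla_\xi g$ is square integrable. Approximating $Z$ by smooth fields, we obtain

$$
\mathcal L\Phi(g)=\varepsilon^{-1}\partial^*\big(\Phi'(g)Z\big)+\Phi''(g)\,Y\cdot(Z-Y) \tag{4.4}
$$

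for every $\Phi\in C^2$ with bounded second derivative.

First take $\Phi\ge0$ with $\Phi''=|\chi''|$ and $\Phi=0$ on $I$. Integrate (4.4) and use Young's inequality. Where $\chi''(g)\ne0$, the function $g$ is bounded and lies outside $I$. Hence

$$
\int|\chi''(g)||Y|^2\,d\mu dt\le\int|\chi''(g)||Z|^2\,d\mu dt\le C\big(\|v_21_B\|_2^2+\|v_2n\|_2^2\big)\le C\eta^2 .
$$

Next take $\Phi=\chi$ and set $G=M\chi(g)$. By (2.7), $\mathcal KG=\varepsilon^{-1}\nabla_\xi\cdot R+S$ with

$$
R=M\big[v_1\chi(g)+v_2\big(\chi(g)-g\chi'(g)\big)+\chi'(g)v_2n\big],\qquad S=M\chi''(g)\,Y\cdot(Z-Y).
$$

Since $|\chi(g)-g\chi'(g)|\le C1_B$, we conclude that

$$
\|R/\sqrt M\|_{L^2}\le C\eta,\qquad \|S\|_{L^1}\le C\eta^2. \tag{4.5}
$$

### 4.3. Conclusion

Repeat the construction with $\rho_0$ replaced by $1$, choosing now $\chi\ge\frac12$. This produces a function $P\ge M/2$ with $P(0)=M$, whose residuals also satisfy (4.5). Thus $\Lambda\le C$.

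Both $G/M$ and $P/M$ are bounded and have $\xi$-gradients in $L^2(dt\,d\mu)$. Proposition 3.1 therefore applies, and

$$
\sup_t\|f-M\chi(g)\|_{L^1}\le\|f_0-\rho_0M\|_{L^1}+C\eta .
$$

By (4.1) and (4.3),

$$
\|\Pi\chi(g)-\tilde\rho\|_3\le C\eta,\qquad \|\chi(g)-\tilde\rho\|_3\le C\eta+C\varepsilon V .
$$

By (2.1), $\sup_t\|\tilde\rho-\rho[v]\|_{L^2}\le C\eta$. Since $\varepsilon V\le\varepsilon+C(\varepsilon\mathcal N_\varepsilon(v))^{1/3}$, both assertions follow. ∎

## 5. Proof of Theorem 1.2

We use a two-scale expansion, as is classical for inertial particles in periodic flows [PS, RV]. The main task is to compute the mean velocity to third order in

$$
\delta=\lambda\varepsilon^{1/3}.
$$

Brackets $\langle\cdot\rangle$ denote integration against $\mu$ in the cell variables $(y,\xi)$.

### 5.1. The cell problem

Let $\mathsf X=H^2(\mathbb T^3;L^2(Md\xi))$, which embeds in $L^\infty(\mathbb T^3;L^2(Md\xi))$. Let $\mathsf X_0=\{h\in\mathsf X:\langle h\rangle=0\}$.

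On a Fourier mode $k\ne0$, formulas (2.3) and (2.4) bound $e^{-tA}$ by $e^{-s}$, and $e^{-tA}\partial^*$ by $Ct^{-1/2}e^{-s/2}$. On the mode $k=0$ we use (2.6). Thus $A^{-1}=\int_0^\infty e^{-tA}dt$ is bounded on $\mathsf X_0$, and $A^{-1}\partial^*$ is bounded from $\mathsf X^3$ to $\mathsf X_0$.

The energy identity on each mode shows that both operators remain bounded when followed by $\nabla_\xi$. The same holds for multiplication by $\xi$, since $\|\xi h\|\le C(\|h\|+\|\nabla_\xi h\|)$ in $L^2(Md\xi)$.

For small $\delta$, the operator $A_\delta h=Ah-\delta\,\partial^*(bh)$ is therefore inverted on $\mathsf X_0$ by a Neumann series. We obtain $\pi$ with $A_\delta\pi=0$, $\langle\pi\rangle=1$ and

$$
\pi=1+\delta\pi_1+\delta^2\pi_2+O(\delta^3),\qquad \pi_1=A^{-1}\partial^*b,\qquad \pi_2=A^{-1}\partial^*(b\pi_1).
$$

Since $A\xi_j=\xi_j$, we also obtain correctors $\psi_j$ with

$$
A_\delta\psi_j=-(\xi_j-\langle\xi_j\pi\rangle)\pi,\qquad \psi_j=-\xi_j+O(\delta).
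$$

These expansions hold in $\mathsf X$, together with their $\xi$-gradients.

### 5.2. The mean velocity

Testing $A_\delta\pi=0$ with $\xi$ gives $\langle\xi\pi\rangle=\delta\langle b\pi\rangle$. We have $\langle b\rangle=0$, and $\Pi\pi_1=0$ by (2.9). Hence

$$
\langle\xi\pi\rangle=\delta^3\langle b\,\Pi\pi_2\rangle+O(\delta^4).
$$

Write $b=\sum_kb_ke^{ik\cdot y}$, with $k\cdot b_k=0$. The components of $\Xi$ parallel and orthogonal to $k$ are independent, so (2.5) gives

$$
\pi_1=\sum_k\int_0^\infty e^{-t-\beta|k|^2}(\xi\cdot b_k)\,e^{ik\cdot(y-\theta\xi)}\,dt .
$$

Insert this into $\Pi\pi_2=\int_0^\infty\Pi e^{-t'A}\partial^*(b\pi_1)\,dt'$, and apply the second formula in (2.5). Write $\theta',\beta'$ for the values at $t'$, and put $q=k+k'$. Integrating $\partial^*$ by parts gives the factor $-i\theta'q\cdot b_{k'}$. The remaining Gaussian integral equals $-i\theta'(q\cdot b_k)e^{-|\theta k+\theta'q|^2/2}$. Therefore

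$$
\Pi\pi_2=-\sum_{q=k+k'\ne0}(q\cdot b_k)(q\cdot b_{k'})\,\Theta(k,q)\,e^{iq\cdot y},
$$

where the sum runs over pairs $(k,k')$ and

$$
\Theta(k,q)=\int_0^\infty\!\!\int_0^\infty\theta'^2\,e^{-t-\beta|k|^2-\beta'|q|^2-|\theta k+\theta'q|^2/2}\,dt\,dt'\in(0,\infty).
$$

All frequencies have $q_3=0$, so only the first two components of $b$ enter. Their frequencies are $\pm e_1$ and $\pm e_2$, and a pair contributes only if $k\perp k'$. For all such pairs $\Theta$ takes the same value $\Theta_0>0$. Thus

$$
\Pi\pi_2=\Theta_0\,\partial_i\partial_j(b_ib_j)=2\Theta_0\sin y_1\sin y_2 .
$$

The third component of $b$ is $\sin y_1\sin y_2+\frac14(\cos2y_1+\cos2y_2)$. Hence $\langle b\,\Pi\pi_2\rangle=\gamma e_3$ with $\gamma=\Theta_0/2$, and

$$
\varepsilon^{-1}\langle\xi\pi\rangle=\gamma\lambda^3e_3+O(\varepsilon^{1/3}). \tag{5.1}
$$

### 5.3. Conclusion

Write $u=u^\varepsilon$, which is a stationary Euler flow. Test the fluid equation with $u$ and use (1.3). This gives

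$$
\tfrac12\|v(t)-u\|_{L^2}^2\le m\int\rho_0\log\rho_0+\|\nabla u\|_{L^\infty}\int_0^t\|v-u\|_{L^2}^2+\nu T\sqrt{2E}\,\|\Delta u\|_{L^2}+\sqrt{mET}\,\|u\|_{L^\infty}.
$$

For fixed $\varepsilon$, Grönwall's lemma gives $\|v-u\|_{L^2(Q_T)}\le\varepsilon$ once $\nu$ and $m$ are small.

Let $\varrho(t,x)=(e^{t\Delta}\rho_0)(x-\gamma\lambda^3te_3)$ and

$$
G=M\big(\varrho\,\pi+\varepsilon\nabla\varrho\cdot\psi\big),
$$

with $\pi,\psi$ evaluated at $(x/\varepsilon,\xi)$. By (2.7) and the cell equations,

$$
\mathcal KG=M\Big[\pi\big(\partial_t\varrho+\varepsilon^{-1}\langle\xi\pi\rangle\cdot\nabla\varrho\big)+\xi\cdot\nabla^2\varrho\,\psi+\varepsilon\,\partial_t\nabla\varrho\cdot\psi\Big]+\varepsilon^{-1}\nabla_\xi\cdot\big((v-u)G\big).
$$

By (5.1), up to an error $O(\varepsilon^{1/3})$ in $L^1$, the first term equals

$$
M(\Delta\varrho-\xi\cdot\nabla^2\varrho\,\xi)=\nabla_\xi\cdot(M\nabla^2\varrho\,\xi).
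$$

So we may take $R=\varepsilon M\nabla^2\varrho\,\xi+(v-u)G$, and then $\|R/\sqrt M\|_{L^2}\le C\varepsilon$ and $\|S\|_{L^1}\le C\varepsilon^{1/3}$.

Apply Proposition 3.1 with $P=M$ and $R_P=vM$, for which $\Lambda^{1/2}\le C\varepsilon^{-2/3}$. Since $\|G-\varrho M\|_{L^1}\le C\varepsilon^{1/3}$ at every time, the estimate for $f$ follows.

Finally, $u_i=\partial_j\Omega_{ij}$ for an antisymmetric matrix field with $\|\Omega\|_{L^\infty}\le C\varepsilon^{1/3}$. Then $\nabla\cdot(\rho u)=\partial_j(\Omega_{ij}\partial_i\rho)$, and the energy estimate gives

$$
\|\rho[u]-e^{t\Delta}\rho_0\|_{L^2}\le\|\Omega\|_{L^\infty}\|\nabla\rho[u]\|_{L^2(Q_T)}\le C\varepsilon^{1/3}.
$$

By (2.1), the same bound holds for $\rho[v]$. ∎

## 6. Proof of Theorem 1.3

Let $\mathcal E$ be the left side of (1.5), and put $\kappa=\varepsilon\min\{\sqrt{(1+T)/\nu},1/\nu\}$. Constants in Sections 6.1 and 6.2 depend only on $K$. We have $\mathcal E\le C$, so we may assume $\kappa\le1$.

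Write $\rho=\rho[v]$. The initial layer has zero density, so $\sup_t\|\rho_f-\rho\|_{L^1}\le\mathcal E$. By (1.3) and (2.2),

$$
\varepsilon\big(\|\nabla v\|_{L^2(Q_T)}+\|\nabla^2\rho\|_{L^2(Q_T)}+\sup_t\|\nabla\rho\|_{L^2}\big)\le C\varepsilon\nu^{-1/2}\le C\kappa. \tag{6.1}
$$

A bar denotes convolution in $x$ with a standard mollifier $\varphi_\varepsilon$ at scale $\varepsilon$. Let $D=\partial_t+\bar v\cdot\nabla_x$.

### 6.1. The acceleration of the fluid

The fluid equation gives $D\bar v=a_1+a_2$, where

$$
a_1=\bar v\cdot\nabla\bar v-\overline{\mathbb P(v\cdot\nabla v)},\qquad a_2=\nu\Delta\bar v+m\mathbb P\bar F .
$$

We use the periodic form of the div–curl theorem of [CLMS]. If $u$ is divergence free, then $u\cdot\nabla h$ lies in the Hardy space, with norm at most $C\|u\|_{L^2}\|\nabla h\|_{L^2}$. Since $\mathbb P$ maps the Hardy space into $L^1$, and the mean of $v$ cancels in $a_1$,

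$$
\|a_1(t)\|_{L^1}\le C\Big\|v-\int v\,dx\Big\|_{L^2}\|\nabla v\|_{L^2}.
$$

Bound the first factor either by the energy or by Poincaré's inequality. This yields

$$
\varepsilon\|a_1\|_{L^1(Q_T)}\le C\kappa. \tag{6.2}
$$

Next let $\mathsf d^2=\int|\mathcal Jf|^2/f\,d\xi$, so that $m\|\mathsf d\|_{L^2(Q_T)}\le C$. We have

$$
|F|\le\rho_f^{1/2}\,\mathsf d\le|\rho|^{1/2}\,\mathsf d+|\rho_f-\rho|^{1/2}\,\mathsf d .
$$

Thus $mF$ is the sum of a term of size $C$ in $L^2(Q_T)$ and a term of size $C\mathcal E^{1/2}$ in $L^2(0,T;L^1)$. Mollification maps $L^1$ to $L^2$ with norm $C\varepsilon^{-d/2}$. Since $d\le3$,

$$
\varepsilon^2\|a_2\|_{L^2(Q_T)}\le C\kappa+C(\varepsilon\mathcal E)^{1/2}. \tag{6.3}
$$

### 6.2. An approximate solution in the frame of the fluid

Use the variable $w=\xi-\varepsilon\bar v(t,x)$. Since $\nabla\cdot\bar v=0$, a function $\Gamma(t,x,w)$ satisfies

$$
\mathcal K\Gamma=D\Gamma+\varepsilon^{-1}w\cdot\nabla_x\Gamma-\varepsilon^{-2}\nabla_w\cdot(\nabla_w\Gamma+w\Gamma)+\varepsilon^{-1}\nabla_w\cdot(Z\Gamma)-\varepsilon a_1\cdot\nabla_w\Gamma, \tag{6.4}
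$$

where

$$
Z=v-\bar v-\varepsilon\,w\cdot\nabla\bar v-\varepsilon^2a_2 .
$$

Take

$$
P=M(w),\qquad \Gamma=M(w)\big(\bar\rho-\varepsilon w\cdot\nabla\bar\rho\big).
$$

Since $\varepsilon|\nabla\bar\rho|\le C$, we have $|\Gamma|+|\nabla_w\Gamma|\le C(1+|w|)^2P$. By (6.1) and (6.3),

$$
\big\|(1+|w|)^2Z\sqrt P\big\|_{L^2}\le C\kappa+C(\varepsilon\mathcal E)^{1/2}\le C. \tag{6.5}
$$

For $P$, formula (6.4) gives $R_P=ZP$ and $S_P=-\varepsilon a_1\cdot\nabla_wP$. Hence $\Lambda\le C$.

To treat $\Gamma$, write $D\bar\rho=\Delta\bar\rho+\mathfrak c$, where

$$
\mathfrak c(x)=\int\varphi_\varepsilon(x-y)\,\big(\bar v(x)-v(y)\big)\cdot\nabla\rho(y)\,dy .
$$

For $|z|\le\varepsilon$ we have $\|\bar v-v(\cdot-z)\|_{L^2}\le C\varepsilon\|\nabla v\|_{L^2}$. Therefore

$$
\|\mathfrak c\|_{L^1(Q_T)}+\varepsilon\|\nabla\mathfrak c\|_{L^1(Q_T)}\le C\varepsilon\|\nabla v\|_{L^2(Q_T)}\|\nabla\rho\|_{L^2(Q_T)}\le C\kappa .
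$$

The first three terms of (6.4) add up to

$$
P\big(D\bar\rho-w\cdot\nabla^2\bar\rho\,w-\varepsilon w\cdot D\nabla\bar\rho\big),
$$

and $D\partial_i\bar\rho=\partial_i\Delta\bar\rho+\partial_i\mathfrak c-\partial_i\bar v\cdot\nabla\bar\rho$. Hence $\mathcal K\Gamma=\varepsilon^{-1}\nabla_w\cdot R+S$, with

$$
R=\varepsilon P\big(\nabla^2\bar\rho\,w+\varepsilon\nabla\Delta\bar\rho\big)+Z\Gamma,
$$

$$
S=P\big(\mathfrak c-\varepsilon w\cdot\nabla\mathfrak c+\varepsilon(w\cdot\nabla\bar v)\cdot\nabla\bar\rho\big)-\varepsilon a_1\cdot\nabla_w\Gamma .
$$

Using $\varepsilon\|\nabla\Delta\bar\rho\|_{L^2}\le C\|\nabla^2\rho\|_{L^2}$ together with (6.1), (6.2) and (6.5), we find

$$
\|R/\sqrt P\|_{L^2}\le C\kappa+C(\varepsilon\mathcal E)^{1/2},\qquad \|S\|_{L^1}\le C\kappa .
$$

At every time we also have $\|\Gamma-\rho M(\xi)\|_{L^1}\le C\varepsilon(\|\nabla\rho\|_{L^2}+\|v\|_{L^2})\le C\kappa$.

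It remains to add the layer $\ell=e^{-tN/\varepsilon^2}(g_0-\rho_0)$. By (2.7),

$$
\mathcal K(M\ell)=\varepsilon^{-1}M\big(\xi\cdot\nabla_x\ell-v\cdot\xi\,\ell+v\cdot\nabla_\xi\ell\big).
$$

By (2.6), the $L^2(\mu)$ norms of $\ell$, $\nabla_x\ell$ and $\nabla_\xi\ell$ have time integrals at most $C\varepsilon^2$. So this residual is $O(\varepsilon)$ in $L^1$, and we include it in $S$.

The function $\ell$ is bounded, and $\nabla_\xi\ell\in L^2(dt\,d\mu)$ by the energy identity. Thus $G=\Gamma+M\ell$ and $P$ satisfy the hypotheses of Proposition 3.1, which gives

$$
\mathcal E\le\|f_0-Mg_0\|_{L^1}+C\kappa+C(\varepsilon\mathcal E)^{1/2}.
$$

Young's inequality proves (1.5).

### 6.3. The fluid equation

**Lemma 6.1.** *Let $f$ be a kinetic solution. Suppose that $\int_0^T\|f-\rho M\|_{L^1}dt\le e$ for some function $\rho(t,x)$ and some $e>0$. Then, for every divergence-free $\phi\in C^1_c(Q_T)$,*

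$$
\Big|\int_{Q_T}F\cdot\phi\Big|\le C_{d,T}\big(1+\mathcal D(T)^{1/2}\big)\,e^{1/2}\,\|\phi\|_{C^1}.
$$

*Proof.* Since $F=\int\mathcal Jf\,d\xi$, the case $e\ge1$ follows from the Cauchy–Schwarz inequality. Otherwise let $L=e^{-1/4}$ and $\zeta(\xi)=\xi\,\vartheta(|\xi|/L)$, where $\vartheta$ is a smooth cutoff equal to $1$ on $[0,1]$. Testing the kinetic equation with $\varepsilon\phi\cdot\zeta$ gives

$$
\int\phi_i\,\mathcal Jf\cdot\nabla_\xi\zeta_i=\int f\,\big(\varepsilon\zeta\cdot\partial_t\phi+\zeta_i\xi_j\partial_j\phi_i\big).
$$

By symmetry and $\nabla\cdot\phi=0$, we may replace $f$ by $f-\rho M$ on the right. That side is then at most $CL^2e\|\phi\|_{C^1}$. The left side differs from $\int F\cdot\phi$ by at most

$$
C\|\phi\|_{L^\infty}\mathcal D(T)^{1/2}\Big(\int_{|\xi|>L}f\Big)^{1/2}\le C\|\phi\|_{L^\infty}\mathcal D(T)^{1/2}(e+L^{-4})^{1/2}. \qquad ∎
$$

If $f_0=Mg_0$, then (1.5) allows us to take $e=C_{K,T}\,\varepsilon/\sqrt\nu$. Since $m^2\mathcal D(T)\le E$, this proves (1.6) and completes the proof of Theorem 1.3. ∎

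*Proof of Corollary 1.1.* By (1.3), $mF$ is bounded in $L^2(0,T;L^1)$. If $\nu>0$, the Aubin–Lions lemma therefore gives compactness of $v^\varepsilon$ in $L^2(Q_T)$.

Strong convergence makes $|v^\varepsilon|^2$ equi-integrable. For every $L>0$,

$$
\mathcal N_\varepsilon(v^\varepsilon)^2\le(\varepsilon L)^4\|v^\varepsilon\|_{L^2(Q_T)}^2+\int_{|v^\varepsilon|>L}|v^\varepsilon|^2 ,
$$

so $\mathcal N_\varepsilon(v^\varepsilon)\to0$. Theorem 1.1 and (2.1) give the convergence of $f^\varepsilon$. Lemma 6.1 then removes the drag from the weak form of the fluid equation. ∎
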